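\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\ff}{\mathbf f}

\begin{document}

\title[An inductive proof of the Liu-Xu recursion]
{An inductive proof of the recursion formulae of higher Weil-Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xu derived from the Witten-Kontsevich theorem an extension of
Mirzakhani's recursion to arbitrary monomials in $\psi$ and $\kappa$
classes. We give a short derivation by induction on the number of
$\kappa$ factors. The inductive step trades one $\kappa$ class for one
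marked point. It needs neither the Kaufmann-Manin-Zagier formula nor a
change of variables in a generating function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mbar_{g,n}$ be the moduli space of stable curves of genus $g$ with
$n$ marked points, and let
$$\pi:\Mbar_{g,n+1}\longrightarrow\Mbar_{g,n}$$
be its universal curve. Write $\psi_j$ for the first Chern class of the
cotangent line at the $j$-th point, and
$$\kappa_a=\pi_*(\psi_{n+1}^{a+1})$$
for the $\kappa$ classes of Arbarello and Cornalba \cite{AC}. This paper
concerns the numbers
$$\langle\kappa_{a_1}\cdots\kappa_{a_k}\tau_{d_1}\cdots\tau_{d_n}\rangle_g
:=\int_{\Mbar_{g,n}}\kappa_{a_1}\cdots\kappa_{a_k}
\psi_1^{d_1}\cdots\psi_n^{d_n}.$$
Those with all $d_j=0$ are the higher Weil-Petersson volumes. By
convention, a bracket is zero if $g<0$, if $2g-2+n\leq0$, or if some
$d_j<0$. We set $(-1)!!=1$. In all sums $r,s\geq0$, and a product of
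brackets of genera $g'$ and $g-g'$ is summed over $0\leq g'\leq g$.

The pure $\psi$ numbers are governed by the Witten-Kontsevich theorem
\cite{Wi,Ko}. In the form given by Dijkgraaf, Verlinde and Verlinde
\cite{DVV}, it says that for $n\geq1$ and $d_j\geq0$,
\begin{multline}\label{dvv}
(2d_1+1)!!\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g
=\sum_{j=2}^n\frac{(2d_1+2d_j-1)!!}{(2d_j-1)!!}
\langle\tau_{d_1+d_j-1}\prod_{i\neq1,j}\tau_{d_i}\rangle_g\\
+\frac12\sum_{r+s=d_1-2}(2r+1)!!(2s+1)!!
\Big(\langle\tau_r\tau_s\prod_{i=2}^n\tau_{d_i}\rangle_{g-1}\\
+\sum_{I\sqcup J=\{2,\dots,n\}}
\langle\tau_r\prod_{i\in I}\tau_{d_i}\rangle_{g'}
\langle\tau_s\prod_{i\in J}\tau_{d_i}\rangle_{g-g'}\Big),
\end{multline}
apart from the two initial cases $\langle\tau_0^3\rangle_0=1$ and
$\langle\tau_1\rangle_1=1/24$.

Mulase and Safnuk \cite{MS} rewrote Mirzakhani's recursion of
Weil-Petersson volumes \cite{Mir} as an extension of \eqref{dvv} that
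allows powers of $\kappa_1$. Liu and Xu deduced this extension from
\eqref{dvv} in \cite{LX1}, and treated all $\kappa$ classes in \cite{LX2}.

To state their result we use the multi-indices of \cite{KMZ}. Let
$N^\infty$ be the set of finitely supported sequences
$\bb=(b(1),b(2),\dots)$ of nonnegative integers, and put
$$|\bb|=\sum_i i\,b(i),\quad \|\bb\|=\sum_i b(i),\quad
\bb!=\prod_i b(i)!,\quad \kappa(\bb)=\prod_i\kappa_i^{b(i)},$$
$$\binom{\bb}{\bL}=\frac{\bb!}{\bL!\,(\bb-\bL)!},\qquad
\binom{\bb}{\bL,\ee,\ff}=\frac{\bb!}{\bL!\,\ee!\,\ff!}.$$

\begin{theorem}[{\cite[Theorem 1.1]{LX2}}]\label{thm1}
Let $\bb\in N^\infty$, $g\geq0$, $n\geq1$ and $d_j\geq0$. Apart from the
two initial cases above, in which $\bb=\mathbf0$, we have
\begin{multline}\label{eq1}
\sum_{\bL+\bL'=\bb}(-1)^{\|\bL\|}\binom{\bb}{\bL}
\frac{(2d_1+2|\bL|+1)!!}{(2|\bL|+1)!!}
\langle\kappa(\bL')\tau_{d_1+|\bL|}\prod_{j=2}^n\tau_{d_j}\rangle_g\\
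=\sum_{j=2}^n\frac{(2d_1+2d_j-1)!!}{(2d_j-1)!!}
\langle\kappa(\bb)\tau_{d_1+d_j-1}\prod_{i\neq1,j}\tau_{d_i}\rangle_g\\
+\frac12\sum_{r+s=d_1-2}(2r+1)!!(2s+1)!!
\langle\kappa(\bb)\tau_r\tau_s\prod_{i=2}^n\tau_{d_i}\rangle_{g-1}\\
+\frac12\sum_{\substack{\ee+\ff=\bb\\ I\sqcup J=\{2,\dots,n\}}}
\sum_{r+s=d_1-2}\binom{\bb}{\ee}(2r+1)!!(2s+1)!!\\
\times\langle\kappa(\ee)\tau_r\prod_{i\in I}\tau_{d_i}\rangle_{g'}
\langle\kappa(\ff)\tau_s\prod_{i\in J}\tau_{d_i}\rangle_{g-g'}.
\end{multline}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{LX2}}]\label{thm2}
Define rational numbers $\alpha_{\bL}$ by $\alpha_{\mathbf0}=1$ and
\begin{equation}\label{alpha}
\sum_{\bL+\bM=\mm}\frac{(-1)^{\|\bL\|}\alpha_{\bL}}
{\bL!\,\bM!\,(2|\bM|+1)!!}=0,\qquad\mm\neq\mathbf0.
\end{equation}
Let $\bb\in N^\infty$, $g\geq0$, $n\geq1$ and $d_j\geq0$. Apart from the
three initial cases $\langle\tau_0^3\rangle_0=1$ and
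$\langle\tau_1\rangle_1=\langle\kappa_1\tau_0\rangle_1=1/24$, we have
\begin{multline}\label{eq2}
(2d_1+1)!!\langle\kappa(\bb)\tau_{d_1}\cdots\tau_{d_n}\rangle_g\\
=\sum_{j=2}^n\sum_{\bL+\bL'=\bb}\alpha_{\bL}\binom{\bb}{\bL}
\frac{(2|\bL|+2d_1+2d_j-1)!!}{(2d_j-1)!!}\\
\times\langle\kappa(\bL')\tau_{|\bL|+d_1+d_j-1}
\prod_{i\neq1,j}\tau_{d_i}\rangle_g\\
+\frac12\sum_{\substack{\bL+\bL'=\bb\\ r+s=|\bL|+d_1-2}}
\alpha_{\bL}\binom{\bb}{\bL}(2r+1)!!(2s+1)!!
\langle\kappa(\bL')\tau_r\tau_s\prod_{i=2}^n\tau_{d_i}\rangle_{g-1}\\
+\frac12\sum_{\substack{\bL+\ee+\ff=\bb\\ I\sqcup J=\{2,\dots,n\}}}
\sum_{r+s=|\bL|+d_1-2}\alpha_{\bL}\binom{\bb}{\bL,\ee,\ff}
(2r+1)!!(2s+1)!!\\
\times\langle\kappa(\ee)\tau_r\prod_{i\in I}\tau_{d_i}\rangle_{g'}
\langle\kappa(\ff)\tau_s\prod_{i\in J}\tau_{d_i}\rangle_{g-g'}.
\end{multline}
\end{theorem}

The excluded cases are the initial values listed in \cite{LX2}. They have
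to be excluded, since there the right hand side is zero and the left hand
side is not.

We know of two earlier ways to pass from \eqref{dvv} to these theorems.
Liu and Xu remove all $\kappa$ classes at once by the formula of Kaufmann,
Manin and Zagier \cite{KMZ}. This is an alternating sum over the
decompositions $\bb=\mm_1+\dots+\mm_k$, obtained by inverting a sum over
permutations. They apply \eqref{dvv} to each term and then reassemble the
$\kappa$ classes. The same scheme is used for super volumes in \cite{HLX}.

The second way is to show that the generating function of the mixed
numbers is a translate of the Witten-Kontsevich potential \cite{MZ,KK}, to
translate the Virasoro operators accordingly, and to extract coefficients;
see \cite{MS,No,XZ} for this point of view. The translation formula is the
generating function form of the formula of \cite{KMZ}. It can also be
proved by integrating a system of linear differential equations
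\cite{KN}. Separately, Eynard \cite{Ey} obtained a topological recursion
for the same numbers from Kontsevich's matrix integral.

Both derivations from \eqref{dvv} first solve for the mixed numbers in
terms of the pure $\psi$ numbers. Our observation is that this stage can be
omitted, because \eqref{eq1} reproduces itself when a single $\kappa$ class
is traded for a marked point. The new point adds one term to the sum over
$j$, and this is exactly the term missing from the left hand side.

As in \cite{LX2}, we take the $\kappa$-free identity \eqref{dvv} as known.
The only other input is the behavior of $\psi$ and $\kappa$ classes under
one forgetful map. The trade itself (Lemma \ref{trade}) is a standard step
in the elimination of $\kappa$ classes; compare \cite{AC,KK,KN}. The passage
from Theorem \ref{thm1} to Theorem \ref{thm2} is the inversion of Liu and
Xu, carried out directly. Our contribution is the induction on the
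recursion itself, which we have not seen elsewhere.

Section 2 contains the complete proofs of both theorems. Section 3 is a
supplement on the case $n=0$ and on a recursion without $\psi$ classes.

\vskip 30pt
\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

For $2g-2+n>0$ and $j\leq n$, we have on $\Mbar_{g,n+1}$ the standard
identities \cite{AC}
\begin{equation}\label{pull}
\psi_{n+1}\psi_j=\psi_{n+1}\pi^*\psi_j,\qquad
\kappa_a-\psi_{n+1}^a=\pi^*\kappa_a.
\end{equation}
We recall the reason. If $D_j$ is the $j$-th section of $\pi$, then
$\psi_j=\pi^*\psi_j+D_j$ and $\psi_jD_j=\psi_{n+1}D_j=0$. This gives the
first identity, and also $\psi_j^{a+1}=\pi^*\psi_j^{a+1}+D_j\pi^*\psi_j^a$.
Write the latter with one more marked point and push it forward along the
map forgetting the point $j$. The three terms become $\kappa_a$,
$\pi^*\kappa_a$ and $\psi_{n+1}^a$.

It is convenient to label the $\kappa$ factors. Let $(a_i)_{i\in S}$ be a
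finite family of positive integers. For $U\subseteq S$ put
$$K_U=\prod_{i\in U}\kappa_{a_i},\qquad a_U=\sum_{i\in U}a_i.$$

\begin{lemma}\label{trade}
For $a\geq1$, any $g$ and any monomial $T=\tau_{d_1}\cdots\tau_{d_n}$,
$$\langle\kappa_aK_ST\rangle_g=\sum_{V\subseteq S}(-1)^{\#V}
\langle K_{S\setminus V}\,T\,\tau_{a+a_V+1}\rangle_g.$$
\end{lemma}

\begin{proof}
We may assume $g\geq0$, $d_j\geq0$ and $2g-2+n\geq0$, as otherwise every
bracket is zero by convention. The right hand side is the expansion of
$$\int_{\Mbar_{g,n+1}}\psi_{n+1}^{a+1}
\prod_{i\in S}(\kappa_{a_i}-\psi_{n+1}^{a_i})\prod_{j=1}^n\psi_j^{d_j}.$$
If $2g-2+n>0$, then by \eqref{pull} the integrand is
$\psi_{n+1}^{a+1}\,\pi^*(K_S\prod_j\psi_j^{d_j})$, and the projection
formula gives the left hand side. If $2g-2+n=0$, the integral is over
$\Mbar_{0,3}$ or $\Mbar_{1,1}$, where $\psi_{n+1}^2=0$, so both sides
vanish.
\end{proof}

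\bigskip
\noindent{\bf Proof of Theorem \ref{thm1}}\smallskip

Fix $g$ and $d=d_1$, and abbreviate
$$c(k)=\frac{(2d+2k-1)!!}{(2k-1)!!},\qquad
w_{rs}=\frac12(2r+1)!!(2s+1)!!.$$
For $T=\tau_{d_2}\cdots\tau_{d_n}$ write $T_I=\prod_{i\in I}\tau_{d_i}$,
and set
\begin{align*}
A(K_S,T)&=\sum_{U\subseteq S}(-1)^{\#U}c(a_U+1)
\langle K_{S\setminus U}\tau_{d+a_U}T\rangle_g,\\
B(K_S,T)&=\sum_{j=2}^nc(d_j)
\langle K_S\tau_{d+d_j-1}\prod_{i\neq1,j}\tau_{d_i}\rangle_g
+\sum_{r+s=d-2}w_{rs}\langle K_S\tau_r\tau_sT\rangle_{g-1},\\
C(K_S,T)&=\sum_{r+s=d-2}w_{rs}
\sum_{\substack{E\sqcup F=S\\ I\sqcup J=\{2,\dots,n\}}}
\langle K_E\tau_rT_I\rangle_{g'}\langle K_F\tau_sT_J\rangle_{g-g'}.
\end{align*}
If $K_S$ is the monomial $\kappa(\bb)$, then $K_U$ is the monomial
$\kappa(\bL)$ for exactly $\binom{\bb}{\bL}$ subsets $U$. Hence
\eqref{eq1} is the identity $A=B+C$.

We prove it for all $T$ at once, by induction on the number of $\kappa$
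factors. With no $\kappa$ factor it is \eqref{dvv}. Assume it for at most
$\#S$ factors, and consider $\kappa_aK_S$ with $a\geq1$. For $X=A,B,C$ put
\begin{equation}\label{plus}
X^+=\sum_{V\subseteq S}(-1)^{\#V}X(K_{S\setminus V},\,T\tau_{a+a_V+1}).
\end{equation}
Since $a+a_V+1\geq2$, neither initial case occurs here, so the induction
hypothesis gives $A^+=B^++C^+$. We evaluate the three sums by Lemma
\ref{trade}, in terms of
$$R=\sum_{V\subseteq S}(-1)^{\#V}c(a+a_V+1)
\langle K_{S\setminus V}\tau_{d+a+a_V}T\rangle_g.$$

The sum $A^+$ runs over pairs of disjoint subsets $U,V$ of $S$. Fixing $U$
and summing over $V\subseteq S\setminus U$, we get
$$A^+=\sum_{U\subseteq S}(-1)^{\#U}c(a_U+1)
\langle\kappa_aK_{S\setminus U}\tau_{d+a_U}T\rangle_g.$$
These are the terms of $A(\kappa_aK_S,T)$ whose subset omits the new factor
$\kappa_a$. The terms whose subset contains it add up to $-R$. Thus
$$A^+=A(\kappa_aK_S,T)+R.$$

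In $B^+$, the terms in which $j$ is the new marked point add up to $R$.
Every other bracket contains $K_{S\setminus V}\tau_{a+a_V+1}$, which the sum
over $V$ replaces by $\kappa_aK_S$. Thus
$$B^+=B(\kappa_aK_S,T)+R.$$

In $C^+$ we have $S=V\sqcup E\sqcup F$, and the new point lies in one of the
two brackets. If it lies in the first, fix $F$ and sum over
$V\subseteq S\setminus F$. The first bracket becomes
$\langle\kappa_aK_{S\setminus F}\tau_rT_I\rangle_{g'}$, so we obtain the
terms of $C(\kappa_aK_S,T)$ with $\kappa_a$ in the first bracket. The other
case gives in the same way those with $\kappa_a$ in the second. Thus
$$C^+=C(\kappa_aK_S,T).$$

Cancelling $R$ in $A^+=B^++C^+$ completes the induction. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm2}}\smallskip

For each decomposition $\bb=\bL+\bL'$, take \eqref{eq1} with $(\bb,d_1)$
replaced by $(\bL',d_1+|\bL|)$. This is an excluded case of Theorem
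\ref{thm1} only if $\bL=\bb$ and $(g;d_1+|\bb|,d_2,\dots,d_n)$ is
$(0;0,0,0)$ or $(1;1)$, that is, only in the three initial cases of Theorem
\ref{thm2}. Multiply by $\alpha_{\bL}\binom{\bb}{\bL}$ and add. The right
hand sides add up to that of \eqref{eq2}. The left hand sides add up to
$$\sum_{\mm+\mm'=\bb}\frac{\bb!}{\mm'!}(2d_1+2|\mm|+1)!!
\langle\kappa(\mm')\tau_{d_1+|\mm|}T\rangle_g
\sum_{\bL+\bM=\mm}\frac{(-1)^{\|\bM\|}\alpha_{\bL}}
{\bL!\,\bM!\,(2|\bM|+1)!!},$$
where again $T=\tau_{d_2}\cdots\tau_{d_n}$. Since
$\|\bM\|=\|\mm\|-\|\bL\|$, the inner sum vanishes for $\mm\neq\mathbf0$ by
\eqref{alpha}. The term $\mm=\mathbf0$ is the left hand side of
\eqref{eq2}. \qed

\vskip 30pt
\section{Higher Weil-Petersson volumes}

When $2g-2+n>0$, the proof of Lemma \ref{trade} also works for $a=0$, with
$\kappa_0=2g-2+n$. For $n=0$ and $g\geq2$ it gives
$$(2g-2)\langle\kappa(\bb)\rangle_g=\sum_{\bL+\bL'=\bb}(-1)^{\|\bL\|}
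\binom{\bb}{\bL}\langle\kappa(\bL')\tau_{|\bL|+1}\rangle_g.$$
This is the formula by which \cite{LX2} reduces the volumes of $\Mbar_g$ to
Theorem \ref{thm2}.

The induction of Section 2 also replaces the formula of \cite{KMZ} in the
proof of the following recursion for
$V_{g,n}(\kappa(\bb))=\langle\kappa(\bb)\tau_0^n\rangle_g$.

\begin{proposition}[{\cite[Theorem 1.3]{LX2}}]
For $\bb\neq\mathbf0$, $n\geq1$ and $2g-2+n>0$,
\begin{multline*}
(2g-1+\|\bb\|)V_{g,n}(\kappa(\bb))\\
=\frac1{12}V_{g-1,n+3}(\kappa(\bb))
-\sum_{\substack{\bL+\bL'=\bb\\ \|\bL'\|\geq2}}\binom{\bb}{\bL}
V_{g,n}(\kappa(\bL)\kappa_{|\bL'|})\\
+\frac12\sum_{\substack{\bL+\bL'=\bb\\ \bL,\bL'\neq\mathbf0}}
\sum_{r+s=n-1}\binom{\bb}{\bL}\binom{n-1}{r}
V_{g',r+2}(\kappa(\bL))V_{g-g',s+2}(\kappa(\bL')).
\end{multline*}
\end{proposition}

\begin{proof}
We first show that for every $T=\tau_{d_2}\cdots\tau_{d_n}$,
\begin{multline}\label{kdv}
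\langle K_S\tau_0\tau_1T\rangle_g
=\frac1{12}\langle K_S\tau_0^4T\rangle_{g-1}\\
+\frac12\sum_{\substack{E\sqcup F=S\\ I\sqcup J=\{2,\dots,n\}}}
\langle K_E\tau_0^2T_I\rangle_{g'}\langle K_F\tau_0^2T_J\rangle_{g-g'}.
\end{multline}
For $S=\emptyset$ this is the first KdV equation of the Witten-Kontsevich
theorem \cite{Wi,Ko}, in integrated form. The operation \eqref{plus}
replaces $K_S$ by $\kappa_aK_S$ in the two linear terms by Lemma
\ref{trade}, and in the quadratic term by the argument given for $C^+$.
So \eqref{kdv} follows by induction on $\#S$.

We conclude as in \cite{LX2}. Take $K_S=\kappa(\bb)$ and $T=\tau_0^{n-1}$.
By \eqref{pull} and the projection formula, the left hand side of
\eqref{kdv} is
$$\sum_{\bL+\bL'=\bb}\binom{\bb}{\bL}V_{g,n}(\kappa(\bL)\kappa_{|\bL'|}),$$
in which the terms with $\|\bL'\|\leq1$ contribute
$(2g-2+n+\|\bb\|)V_{g,n}(\kappa(\bb))$. On the right hand side, the terms
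with $E$ or $F$ empty contribute $(n-1)V_{g,n}(\kappa(\bb))$, because
$\langle\tau_0^3\rangle_0=1$ is the only nonzero bracket made of $\tau_0$
alone. Rearranging gives the stated formula.
\end{proof}

\end{document}
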